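# A near-quartic kernel for Chordal Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Chordal Vertex Deletion has a kernel with $O(k^4\log^7 k)$ vertices. The best previous bound was $O(k^{12}\log^{10}k)$. This answers a question of Jansen and Pilipczuk and a question of Agrawal, Lokshtanov, Misra, Saurabh and Zehavi. We also show that the problem has no kernel with $O(k^{3-\varepsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

## 1. Introduction

A *hole* is an induced cycle of length at least four, and a graph is *chordal* if it has no hole. A *modulator* of $G$ is a vertex set $M$ such that $G-M$ is chordal. Chordal Vertex Deletion (CVD) asks, given $(G,k)$, whether $G$ has a modulator of size at most $k$.

**Previous results.** Marx [10] proved that CVD is fixed-parameter tractable. Jansen and Pilipczuk [9] showed that an instance given with a modulator $M$ can be reduced to $O(k^{45}|M|^{29})$ vertices. They deduced a kernel with $O(k^{161}\log^{58}k)$ vertices and asked for one of size $O(k^{10})$.

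Agrawal, Lokshtanov, Misra, Saurabh and Zehavi [2] obtained $O(k^{12}\log^{10}k)$ vertices. They asked for a kernel of size $O(k^c)$ with $c\le 5$, where, as in their theorem, size counts vertices. To our knowledge their bound has not been improved; see also the recent account in [12]. The best lower bound we know of is inherited from Vertex Cover [7]. It excludes $O(k^{2-\varepsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

**New results.** Instances with $k\le1$ are solved directly, so we assume $k\geq 2$.

**Theorem 1.** *A deterministic polynomial-time algorithm transforms any CVD instance $(G,k)$ into an equivalent instance $(G',k')$ with $k'\le k$ and $|V(G')|=O(k^4\log^7k)$.*

This answers both questions. The output has $O(k^8\log^{14}k)$ bits, so the first question has a positive answer for total encoding size as well. Theorem 1 follows from the next result.

**Theorem 2.** *Given $(G,k)$ and a modulator $M$ of $G$, one can compute in deterministic polynomial time an equivalent instance $(G',k')$ with $k'\le k$ and $|V(G')|=O(|M|^3\,k\log k)$.*

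Our lower bound separates CVD from Feedback Vertex Set, which has a kernel with $O(k^2)$ vertices and edges [11].

**Theorem 3.** *Let $\varepsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, CVD has no polynomial compression to $O(k^{3-\varepsilon})$ bits, and hence no kernel with $O(k^{3/2-\varepsilon})$ vertices.*

**Method.** We represent $G-M$ by subtrees of a tree and mark $O(|M|^2k)$ nodes. A vertex is *long* if its subtree contains a marked node, and *short* otherwise. We reduce the long vertices by $O(\log k)$ rounds of greedy selection from $O(|M|^3k)$ ordered lists. We then contract and delete short vertices until there are no more short vertices than long ones. Unlike [2, 9], we never multiply a bound on the number of cliques by a bound on their size.

Several ingredients come from earlier work.

- Necessary pairs, modulators avoiding a prescribed vertex, and rerouting holes through marked vertices come from [10, 9, 2].
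- Protecting a vertex by adding twins is from [2].
- Both [9] and [2] analyse separators along paths of a clique tree.
- Our greedy selection is serial dictatorship from house allocation, where a related logarithmic bound appears in [4]. Its exchange step resembles a crown reduction, as in [1].
- The lower bound arranges instances in a table, as in [6].

## 2. Preliminaries

Graphs are simple. For a vertex set $D$, $N(D)$ is the set of vertices outside $D$ with a neighbour in $D$. We identify paths, holes and components with their vertex sets. We use two published algorithms.

**Flower lemma** [9]. *Given a graph $G$ and a vertex $v$ with $G-v$ chordal, one can find in polynomial time, for some $\ell\ge 0$, a family of $\ell$ holes through $v$ that pairwise meet only in $v$, and a modulator of size at most $12\ell$ that avoids $v$.*

**Approximation** [3]. *A minimum modulator of an $n$-vertex graph can be approximated within a factor $O(\log^2 n)$ in deterministic polynomial time.*

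We also use four standard facts. See [8] for background on chordal graphs.

**(F1)** If two nonadjacent neighbours of $z$ are joined by a walk whose inner vertices avoid $N[z]$, then $z$ and the walk contain a hole. In particular, let $C$ be a hole, $v\in C$ and $z\in C\setminus N[v]$. Let $U$ be a connected set disjoint from $N[z]$ such that both neighbours of $v$ on $C$ lie in $U\cup N(U)$. Then $(C\setminus\{v\})\cup U$ contains a hole.

**(F2)** Let $G'$ arise from $G$ by deleting vertices and contracting disjoint connected sets. Every hole of $G'$ *lifts* to a hole of $G$: replace each contracted vertex in turn by a shortest path through its set between its two neighbours on the hole.

**(F3)** For a chordal graph one can compute in polynomial time a tree $T$ and subtrees $T_v$ such that distinct $u,v$ are adjacent exactly when $T_u$ and $T_v$ share a node. Pairwise intersecting subtrees have a common node. If $A,A'$ are disjoint subtrees, then every subtree meeting both contains the shortest $A$–$A'$ path.

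**(F4)** A chordal graph consisting of a clique and $j$ further vertices has at most $j+1$ maximal cliques. Indeed, it has a perfect elimination ordering that ends with the given clique.

An *annotated instance* is a triple $(G,k,\mathcal E)$, where $\mathcal E$ is a set of vertex pairs. A *solution* is a modulator of size at most $k$ that meets every pair. A vertex set is *free* if it contains no pair of $\mathcal E$. A set of size at most $k$ is therefore a solution exactly when it meets all pairs and all free holes.

By (F2), deletions and contractions that avoid the vertices of the pairs turn yes-instances into yes-instances. All our reductions of annotated instances have this form, so we only need to prove the converse for each.

**Lemma 4.** *An annotated instance can be converted in polynomial time into an equivalent CVD instance with the same $k$ and $2|\mathcal E|$ additional vertices.*

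*Proof.* For each $\{x,y\}\in\mathcal E$, add the edge $xy$ if it is absent, and add a path $xaby$ with new vertices $a,b$. After a solution is deleted, no added edge $xy$ remains and the new vertices lie on no cycle. So the solution is a modulator of the new graph.

Conversely, a modulator of the new graph meets every hole $xaby$. Replace each of its new vertices by a vertex of the corresponding pair. The resulting set is no larger, meets all pairs, and is a modulator of $G$. ∎

## 3. Necessary pairs and active components

Sections 3–6 contain the proof of Theorem 2. Put $H=G-M$ and $m=|M|$. We may assume $m>k$.

### Modulators avoiding one or two vertices

For each $x\in M$, apply the flower lemma to $G-(M\setminus\{x\})$ and $x$. If it returns more than $k$ holes, then every solution contains $x$. In that case delete $x$, decrease $k$, and restart. Otherwise let $W_x$ be the union of $M\setminus\{x\}$ and the returned modulator. For $t\notin M$ put $W_t=M$. For every vertex $t$ we now have
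$$t\notin W_t,\qquad M\setminus\{t\}\subseteq W_t,\qquad |W_t\setminus M|\le12k,\qquad G-W_t\text{ is chordal}.$$

Start with $\mathcal E=\emptyset$ and consider each $x\in M$ and $t\in W_x$. In $G-(W_x\setminus\{t\})$, replace $x$ by a clique of $12k+1$ twins, each having the neighbours of $x$. A hole contains at most one twin. Hence this graph minus $t$ is chordal, and we can apply the flower lemma at $t$.

- If it returns more than $k$ holes, then $G$ has $k+1$ holes that pairwise meet only within $\{x,t\}$. Every solution meets $\{x,t\}$, and we add this pair to $\mathcal E$.
- Otherwise the returned modulator has size at most $12k$, so it avoids some twin. Remove all twins from it to obtain a set $B$, and put $W_{xt}=(W_x\cup W_t\cup B)\setminus\{x,t\}$.

The instance $(G,k,\mathcal E)$ is equivalent to $(G,k)$. Call $(x,t)$ an *open pair* if $x\in M$, $t\in W_x$ and $\{x,t\}\notin\mathcal E$. For every open pair,
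$$x,t\notin W_{xt},\qquad |W_{xt}\setminus M|\le36k,\qquad G-W_{xt}\text{ is chordal}.$$
There are $O(m^2)$ open pairs, and $|\mathcal E|=O(m^2)$.

Let $X$ be the union of $M$, all sets $W_x$, and all sets $W_{xt}$ for open pairs. Then $|X|=O(m^2k)$, and $X$ contains every pair of $\mathcal E$. No vertex of $X$ will be deleted or contracted.

### Active components

For $x\in M$, an *$x$-component* is a component $D$ of $G-W_x-N[x]$. Thus $D\subseteq V(H)$. Put
$$K_x(D)=N(D)\setminus W_x .$$
This set lies in $N(x)$. It is a clique of $H$, by (F1) applied in the chordal graph $G-W_x$.

For an open pair $(x,t)$, an $x$-component $D$ is *active for $t$* if $t\in N(D)$ and $N(D)$ contains a vertex outside $W_t\cup N[t]$. It is *active* if it is active for some $t$.

**Lemma 5.** *For each open pair $(x,t)$, at most $72k+1$ $x$-components are active for $t$.*

*Proof.* At most $36k$ $x$-components meet $W_{xt}$. Consider the other components that are active for $t$. They also avoid $W_t$.

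For each such $D$, choose $s_D\in N(D)\setminus(W_t\cup N[t])$ and an induced $t$–$s_D$ path $P_D$ with interior in $D$. The interior is nonempty, and $s_D\notin M$. For $D\neq D'$, the neighbours of $t$ on $P_D$ and $P_{D'}$ are distinct and nonadjacent.

If $s_D=s_{D'}$, then (F1) at $t$ gives a hole in $G-W_t$. So the vertices $s_D$ are distinct, and at most $36k$ of them lie in $W_{xt}$.

Suppose that $s_D\notin W_{xt}$. Then $s_D\notin W_x$, so $s_D$ is adjacent to $x$. If $x$ and $t$ were adjacent, $P_D\cup\{x\}$ would be a hole of $G-W_{xt}$. Hence they are nonadjacent. If also $s_{D'}\notin W_{xt}$ for some $D'\ne D$, then (F1) at $t$ gives a hole of $G-W_{xt}$ inside $P_D\cup P_{D'}\cup\{x\}$. So at most one $s_D$ lies outside $W_{xt}$. ∎

For an active $x$-component $D$, let
$$F_x(D)=\{u\in N(D)\setminus M:\ \{x,u\}\notin\mathcal E\}.$$

**Lemma 6.** *The graphs $H[F_x(D)]$, over all $x\in M$ and all active $x$-components $D$, have $O(m^2k)$ maximal cliques in total.*

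*Proof.* Let $a\ge1$ be the number of vertices for which $D$ is active. Suppose that $t\in F_x(D)\cap W_x$ is nonadjacent to another vertex of $F_x(D)$. Then $D$ is active for $t$, because $W_t=M$.

Removing all such $t$ from $F_x(D)$ leaves a clique, because $K_x(D)$ is a clique. By (F4), $H[F_x(D)]$ has at most $a+1\le 2a$ maximal cliques. Summing and using Lemma 5 proves the claim. ∎

## 4. The skeleton

Take a subtree representation of $H$ as in (F3), on a tree $T$ with at least two nodes. For each of the following cliques of $H$, if it is nonempty, *mark* one node common to its subtrees:

1. $\{v\}$, for each $v\in X\setminus M$;
2. $(N(x)\cap N(t))\setminus W_{xt}$, for each open pair $(x,t)$ with $x,t$ nonadjacent;
3. each maximal clique counted in Lemma 6.

The sets in item 2 are cliques because $G-W_{xt}$ has no induced four-cycle.

Also mark two arbitrary distinct nodes. The *skeleton* is the smallest subtree of $T$ containing all marked nodes. Finally, mark every node whose degree in the skeleton is at least three. There are $O(m^2k)$ marked nodes. They divide the skeleton into $O(m^2k)$ paths, called *segments*. The ends of a segment are marked, and its interior nodes are unmarked and have degree two in the skeleton.

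A vertex of $H$ is *long* if its subtree contains a marked node, and *short* otherwise. Vertices of $M$ are neither. Items 1 and 3 give the following property.

**(∗)** If $D$ is an active $x$-component, then every vertex of $N(D)\setminus M$ is long. Moreover, the subtrees of any two adjacent vertices of $F_x(D)$ share a marked node.

**Lemma 7.** *Let $C$ be a free hole, let $x\in C\cap M$, and let $v\notin X$ be a neighbour of $x$ on $C$. Walk along $C$ from $x$ through $v$. Let $v^+$ be the vertex after $v$, and let $t$ be the first vertex in $W_x$. Then $(x,t)$ is open, and one of the following holds:*

*(i) $t=v^+$;*

*(ii) $v$ is nonadjacent to $t$, the vertices strictly between $v$ and $t$ lie in an $x$-component $D$ that is active for $t$, and $v\in K_x(D)$.*

*In both cases $v$ is long.*

*Proof.* The vertex $t$ exists because $G-W_x$ is chordal, and $t\ne v$ because $v\notin X$. The pair is open because $C$ is free.

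If $t=v^+$, then $x,t$ are nonadjacent and $v$ belongs to the clique in item 2. Otherwise the vertices strictly between $v$ and $t$ avoid $W_x\cup N[x]$. They lie in one $x$-component $D$, and $v,t\in N(D)$. Since $v\notin W_t\cup N[t]$, the component $D$ is active for $t$. Then $v$ is long by (∗). ∎

The next lemma contains everything we need to know about holes through short vertices.

**Lemma 8.** *Let $v$ be a short vertex of a free hole $C$.*

*(a) Both neighbours of $v$ on $C$ lie in $H$. The subtree $T_v$ meets the skeleton, and the intersection lies in the interior of one segment $\sigma$.*

*(b) Let $J$ be the component containing $v$ of the graph induced by the short vertices. Some $z\in C\cap M$ has no neighbour in $J$.*

*(c) Let $u\in V(H)\setminus C$ be adjacent to $v$ and to every vertex of $C$ that is not short. If $C\cup\{u\}$ is free, then $T_u$ contains $\sigma$.*

*Proof.* Let $Q$ be the component of $C-M$ containing $v$. It is an induced path of $H$. Its ends are long, by Lemma 7 and item 1. So $v$ is an inner vertex, and $Q-v$ has two components $Q^-$ and $Q^+$.

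Let $A^-$ and $A^+$ be the unions of the subtrees of $Q^-$ and $Q^+$. They are disjoint subtrees, each contains a marked node, and $T_v$ meets both. By (F3), every path from a marked node of $A^-$ to a marked node of $A^+$ meets $T_v$. Such a path lies in the skeleton. As $T_v$ contains no marked node, (a) follows. Moreover,

$$\text{every path from a marked node of $A^-$ to a marked node of $A^+$ contains $\sigma$.}\tag{1}$$

Let $x,y\in M$ be the vertices reached when we leave $Q$ along $C$ through $Q^-$ and $Q^+$, respectively. Possibly $x=y$. The vertex $v$ is outside $X$ and is adjacent to neither $x$ nor $y$. It therefore lies in an $x$-component $D_x$ and in a $y$-component $D_y$.

*Claim.* Each of $Q^-$ and $Q^+$ contains a vertex $w$ such that, for some $z\in\{x,y\}$, the component $D_z$ is active and $w\in N(D_z)$.

Walking from $v$ along $Q^-$, let $s$ be the first vertex outside $D_x$. It exists because the last vertex of $Q^-$ is adjacent to $x$.

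Suppose that $Q^+\not\subseteq D_x$, and let $t$ be the first vertex outside $D_x$ when we walk from $v$ along $Q^+$. Then $s,t$ are nonadjacent vertices of $N(D_x)\setminus M$. Since $K_x(D_x)$ is a clique, one of them lies in $W_x$. It forms an open pair with $x$, because $C$ is free. As $W_s=W_t=M$, the component $D_x$ is active for it. Thus $s$ and $t$ prove the claim. The case $Q^-\not\subseteq D_y$ is symmetric.

In the remaining case, $Q^+\subseteq D_x$ and $Q^-\subseteq D_y$. Then $x\ne y$, the pair $(x,y)$ is open, and $y\in N(D_x)$. Also $s\in D_y$, so $s\notin W_y\cup N[y]$. Hence $D_x$ is active for $y$, and $s$ is the required vertex of $Q^-$. The required vertex of $Q^+$ is found symmetrically. This proves the claim.

If $D_z$ is active, then by (∗) no vertex of $N(D_z)$ is short. Hence $J\subseteq D_z$, which proves (b).

For (c), take $w$ and $z$ as in the claim. By (∗), $w$ is long, so $u$ is adjacent to $w$. Since $u$ is adjacent to both $z$ and $v$, we have $u\in N(D_z)$. As $C\cup\{u\}$ is free, both $u$ and $w$ lie in $F_z(D_z)$. By (∗), $T_u\cap T_w$ contains a marked node. Applying this to both $Q^-$ and $Q^+$ shows that $T_u$ contains marked nodes of both $A^-$ and $A^+$. Now (1) gives (c). ∎

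Obtain $G_1$ from $G$ by deleting the vertices of $H$ whose subtrees miss the skeleton. By Lemma 8(a) they lie on no free hole, so the instance remains equivalent.

From now on, $T_v$ denotes the intersection of the original subtree with the skeleton. By (F3), these subtrees represent $G_1-M$. Each short vertex has its subtree in the interior of one segment, and we call it *local* to that segment. A vertex *covers* the nodes and edges of its subtree. The $x$-components continue to refer to $G$.

## 5. Reducing the long vertices

Let $Y$ be the set of long vertices outside $X$. We define ordered *lists* of vertices of $Y$, each with an *owner* in $M$. Ties are broken arbitrarily.

- **Type 1.** For each $z\in M$, each segment $\sigma$ and each end $\nu$ of $\sigma$, list the vertices of $Y\setminus N(z)$ that cover $\nu$. Order them by decreasing length of $T_u\cap\sigma$. The owner is $z$.
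- **Type 2.** For each open pair $(x,t)$ and each $z\in W_{xt}$, list $(Y\cap N(x)\cap N(t))\setminus N(z)$ in any order. The owner is $x$.
- **Type 3.** For each open pair $(x,t)$ and each $x$-component $D$ active for $t$, list $(Y\cap K_x(D))\setminus N(t)$. If $t\notin M$, order the vertices by increasing distance from $T_u$ to $T_t$. Otherwise use any order. The owner is $x$.

The numbers of lists of the three types are $O(m^3k)$, $O(m^3)$ and $O(m^2k)$.

**Lemma 9.** *Let $C$ be a free hole of $G_1$ and let $v\in C\cap Y$. There is a family of lists, each containing $v$ and owned by a vertex of $C$, with the following property. If $U$ is formed by choosing from each of these lists any vertex preceding $v$, then $(C\setminus\{v\})\cup U$ contains a hole.*

*Proof.* First consider any $z\in M$ nonadjacent to $v$. Let $U_z$ be formed by choosing a vertex preceding $v$ from every type 1 list that is owned by $z$ and contains $v$.

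Every chosen subtree meets $T_v$. Since $v$ is long, every node and edge of $T_v$ lies in a segment $\sigma$ of which $v$ covers an end. The vertex chosen from the corresponding list covers all of $T_v\cap\sigma$. So the chosen vertices together cover all nodes and edges of $T_v$. It follows that $U_z$ is connected, and that every neighbour of $v$ in $G_1-M$ lies in $U_z\cup N(U_z)$. Also $U_z$ avoids $N[z]$.

If neither neighbour of $v$ on $C$ lies in $M$, take any $z\in C\cap M$ and apply (F1) with $U_z$. Otherwise let $x\in M$ be a neighbour of $v$ on $C$, and take $t$ and $v^+$ from Lemma 7.

In case (i) of that lemma, choose $z\in C\cap W_{xt}$. Then $z\notin\{x,v,t\}$, so $z$ is nonadjacent to $v$. Use the type 2 list of $(x,t)$ and $z$. It contains $v$, and (F1) applies with $U=\{u\}$ for any $u$ in it.

In case (ii), the type 3 list of $(x,t)$ and $D$ contains $v$. Let $u$ precede $v$ in this list. Then $u$ is adjacent to $x$ and $v$, and $u\notin N[t]$. If $t\in M$, also use the lists defining $U_t$, and apply (F1) with $z=t$ and $U=U_t\cup\{u\}$.

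If $t\notin M$, let $\nu$ be the node of $T_v$ closest to $T_t$. Consider the shortest path from a node of $T_u\cap T_v$ to $T_t$. Both subtrees meet it in initial subpaths, and by the order of the list the subpath of $T_u$ is at least as long. So $u$ covers $\nu$.

The vertices of $C$ from $v^+$ to $t$ lie in $H$. The union of their subtrees is connected and meets both $T_v$ and $T_t$, so one of these vertices covers $\nu$. Among them only $v^+$ is adjacent to $v$. Hence $v^+$ covers $\nu$, and $u$ is adjacent to $v^+$. Apply (F1) with $z=t$ and $U=\{u\}$. ∎

Let $r=\lceil\log_2(k+2)\rceil$, and perform $r$ rounds. In each round, go through the lists in any order. Each list *picks* its first vertex that no list has picked so far, if there is one. Let $Z_i$ be the set of vertices picked in round $i$.

Obtain $G_2$ from $G_1$ by deleting all unpicked vertices of $Y$. Then $G_2$ has $O(m^3k\log k)$ long vertices.

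**Lemma 10.** *The instances $(G_1,k,\mathcal E)$ and $(G_2,k,\mathcal E)$ are equivalent.*

*Proof.* Let $S$ be a solution for $G_2$, and put $s_i=|S\cap Z_i|$. There is an $i\le r$ with
$$s_i\le\sum_{j>i}s_j.$$
Otherwise $\sum_{j\ge i}s_j\ge 1+2\sum_{j>i}s_j$ for every $i$, which gives $|S|\ge2^r-1>k$.

Let $O$ be the set of owners of the lists whose pick in round $i$ lies in $S$. Different lists pick different vertices, so $|O|\le s_i$. Put
$$S^*=\Bigl(S\setminus\bigcup_{j>i}Z_j\Bigr)\cup O .$$
Then $|S^*|\le|S|$. Also $S^*\supseteq S\cap X$, so $S^*$ meets all pairs.

Let $Y'=Y\setminus(Z_1\cup\dots\cup Z_i)$. Suppose that $G_1-S^*$ has a hole, and choose one, $C$, with the fewest vertices in $Y'$. It is free. It contains some $v\in Y'$, since otherwise it would be a hole of $G_2-S$.

Consider a list from the family given by Lemma 9. The vertex $v$ was still unpicked after round $i$, so in round $i$ this list picked a vertex $u$ preceding $v$. Its owner lies on $C$ and is therefore not in $O$. Hence $u\notin S$. Since $u\notin M$, also $u\notin S^*$.

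With these picks, Lemma 9 gives a hole of $G_1-S^*$ with fewer vertices in $Y'$, a contradiction. So $S^*$ is a solution for $G_1$. ∎

## 6. Reducing the short vertices

Root the skeleton at a marked node, so that each segment has an upper and a lower end. Starting from $G_2$, we process the segments one at a time. Processing a segment deletes some of its local vertices and contracts connected sets of the others. A contracted vertex is represented by the union of the subtrees of its members, and it remains local to that segment.

Fix an unprocessed segment $\sigma$, and let $\Gamma$ be the current graph. Define three sets of vertices of $\Gamma$:

- $L$ consists of those covering the upper end of $\sigma$ but not the lower end;
- $R$ consists of those covering the lower end but not the upper end;
- $A$ consists of those local to $\sigma$.

We will replace $A$ by at most $|R|$ vertices.

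### Holes through a segment

Let $C$ be a free hole of $\Gamma$ that meets $A$. By (F2), it lifts to a free hole of $G$. The lift changes only short vertices local to other segments. Hence Lemma 8 holds for $C$ and any $v\in C\cap A$, with $J$ taken in $G$.

Let $P$ be a maximal subpath of $C$ inside $A$. By Lemma 8(a), the two neighbours of $P$ on $C$ lie outside $M$, and by maximality they are long. They are distinct and nonadjacent, because $C$ meets $M$. Their subtrees are therefore disjoint, and each contains an interior node and an end of $\sigma$. So we can name them $\lambda\in L$ and $\rho\in R$.

The edges of $\sigma$ covered by neither $\lambda$ nor $\rho$ form a nonempty subpath, which we call the *gap*. By (F3), every gap edge is covered by a vertex of $P$. Any other vertex covering a gap edge is adjacent to a vertex of $P$. Consequently,

$$\text{no vertex of $C\setminus P$ covers a gap edge.}\tag{2}$$

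In fact $P=C\cap A$. The vertices of $\{\lambda,\rho\}\cup P$ together cover $\sigma$, so a second maximal subpath inside $A$ would have $\lambda$ or $\rho$ as a neighbour on $C$. Its own gap would then contain the first or the last edge of the gap of $P$, contradicting (2). We may therefore speak of *the gap of $C$*.

### Building chains

Let $e_1,\dots,e_\ell$ be the edges of $\sigma$, starting at the upper end. Let $L_i,R_i,A_i$ be the sets of vertices of $L,R,A$ that cover $e_i$. The sets $L_i$ decrease with $i$, the sets $R_i$ increase, and $A_\ell=\emptyset$. Define
$$\varphi(i)=\min_{j\ge i}\bigl(|A_j|+|R_j|\bigr),\qquad g(i)=\varphi(i)-|R_i|,$$
and put $\varphi(0)=g(0)=0$. Then $0\le g(i)\le|A_i|$. Since $\varphi(i)$ and $|R_i|$ are nondecreasing,
$$\sum_{i=1}^{\ell}\max\{0,\ g(i)-g(i-1)\}\ \le\ \varphi(\ell)\ \le\ |R|.\tag{3}$$

We build disjoint sequences of vertices of $A$, called *chains*. For $i=1,\dots,\ell$, repeat the following while fewer than $g(i)$ chains have their last vertex in $A_i$:

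> Take an unused vertex of $A_i$. If $i>1$ and the last vertex of some chain lies in $A_{i-1}\setminus A_i$, append the new vertex to that chain. Otherwise start a new chain with it.

An unused vertex is always available. Indeed, a vertex that receives a successor in step $i$ covers no $e_j$ with $j\ge i$. So during step $i$ every used vertex of $A_i$ is the last vertex of a chain, and there are fewer than $g(i)\le|A_i|$ of these.

Each chain is connected, because a vertex appended in step $i$ and its predecessor both cover the common node of $e_{i-1}$ and $e_i$.

After step $i-1$, at least $g(i-1)$ chains end in $A_{i-1}$. Step $i$ starts a new chain only when all of these end in $A_i$. It therefore starts at most $\max\{0,g(i)-g(i-1)\}$ chains. By (3), there are at most $|R|$ chains in total.

Obtain $\Gamma'$ from $\Gamma$ by contracting each chain to a *chain vertex* and deleting the unused vertices of $A$. Every edge $e_i$ is covered by at least $g(i)$ chain vertices.

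**Lemma 11.** *The instances $(\Gamma,k,\mathcal E)$ and $(\Gamma',k,\mathcal E)$ are equivalent.*

*Proof.* Let $S'$ be a solution for $\Gamma'$, and let $S_0$ be $S'$ without its chain vertices. Then $S_0$ meets all pairs, so every hole of $\Gamma-S_0$ is free. Every such hole meets $A$, since otherwise it would be a hole of $\Gamma'-S'$.

**Case 1: for some $i$, the set $S'$ contains $L_i\cup R_i$ and all chain vertices covering $e_i$.**

Choose $j\ge i$ attaining $\varphi(i)$, and put $S=S_0\cup A_j\cup R_j$. Since $R_i\subseteq S_0\cap R_j$,
$$|S|\le|S_0|+|A_j|+|R_j|-|R_i|=|S_0|+g(i)\le|S'|.$$
Since $L_j\subseteq L_i$, the set $S$ contains $L_j\cup A_j\cup R_j$. In every free hole meeting $A$, some vertex of $\{\lambda,\rho\}\cup P$ covers $e_j$, and this vertex lies in $S$. So $S$ is a solution for $\Gamma$.

**Case 2: there is no such $i$.**

Then every edge $e$ of $\sigma$ is covered by a vertex $u_e\notin S'$ that is a chain vertex or belongs to $L\cup R$. We show that $S_0$ is a solution for $\Gamma$.

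Suppose not, and choose a hole $C$ of $\Gamma-S_0$ with the shortest gap. Let $P,\lambda,\rho$ be as above. Take $z\in C\cap M$ from Lemma 8(b), applied to a vertex of $P$. Then $z$ has no neighbour in $P$. A chain covering a gap edge forms a connected set of short vertices together with $P$. So $z$ is not adjacent to its chain vertex either.

The vertices $u_e$, taken along the gap, form the interior of a walk from $\lambda$ to $\rho$ in $\Gamma'-S'$. If none of them were adjacent to $z$, we could substitute them for $P$ in the path $C-z$. Then (F1) would give a hole of $\Gamma'-S'$. Hence, for some gap edge $e$, the vertex $u=u_e$ is adjacent to $z$. It must belong to $L\cup R$.

By (2), $u\notin C$. The set $C\cup\{u\}$ avoids $S_0$ and is therefore free. The vertex $u$ has a neighbour $v\in P$, and $T_u$ does not contain $\sigma$. By Lemma 8(c), some $c\in C$ is nonadjacent to $u$.

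Walk from $c$ along $C$ in both directions until reaching a neighbour of $u$. The two vertices reached are distinct and nonadjacent, because $u$ has the two nonadjacent neighbours $z$ and $v$ on $C$. So this arc and $u$ form a hole $C'$ of $\Gamma-S_0$.

The hole $C'$ meets $A$ in a subpath of $P$. The two neighbours of this subpath on $C'$ are long, so they belong to $\{\lambda,\rho,u\}$. Since $u$ covers a gap edge of $C$, it covers $T_\lambda\cap\sigma$ if $u\in L$, and $T_\rho\cap\sigma$ if $u\in R$. Thus the gap of $C'$ is contained in the gap of $C$. It does not contain $e$, by (2) applied to $C'$. This contradicts the choice of $C$. ∎

### Proofs of the upper bounds

*Proof of Theorem 2.* Process all segments. By Lemmas 10 and 11, the resulting annotated instance is equivalent to the input.

If a long vertex belongs to the set $R$ of a segment $\sigma$, then the highest node of its subtree lies on $\sigma$ and is not the upper end. This happens for at most one segment. So there are now at most as many short vertices as long ones, and the graph has $O(m^3k\log k)$ vertices.

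Lemma 4 removes the annotations at the cost of $O(m^2)$ further vertices. Every step takes deterministic polynomial time, and $k$ never increases. ∎

*Proof of Theorem 1.* First apply the polynomial kernel of [9], which does not increase the parameter. The graph now has $n=k^{O(1)}$ vertices. The $O(\log^2n)$-approximation either shows that we have a no-instance or returns a modulator of size $O(k\log^2k)$. In the latter case Theorem 2 gives an equivalent instance with
$$O\bigl((k\log^2k)^3\,k\log k\bigr)=O(k^4\log^7k)$$
vertices. ∎

The same argument shows that a constant-factor approximation for CVD would give a kernel with $O(k^4\log k)$ vertices.

## 7. The lower bound

We use the following special case of the theorem on OR-cross-compositions of bounded cost [5], which builds on [7]. Consider $\tau$ instances of Clique, all with $n$ vertices and the same target size $c$, where $1\le c\le n$. Suppose that one can build in polynomial time a CVD instance with $k\le \tau^{1/3}n^{O(1)}$ that is positive exactly when at least one input is. Then a polynomial compression of CVD to $O(k^{3-\varepsilon})$ bits implies $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

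*Proof of Theorem 3.* By repeating inputs, assume that $\tau=h^3$. Name the graphs $G_{ijl}$ for $i,j,l\in[h]$, each with vertex set $[n]$. By Lemma 4 it suffices to build an annotated instance. Create the vertex sets
$$\begin{aligned}
V_1&=\{x_{i,p,a}: i\in[h],\ p\in[c],\ a\in[n]\},\\
V_2&=\{y_{j,q,b}: j\in[h],\ q\in[c],\ b\in[n]\},\\
V_3&=\{z_l: l\in[h]\}.
\end{aligned}$$
Make $V_1\cup V_3$ independent. Make $V_2$ a clique and join it completely to $V_1\cup V_3$.

Call a triple $(x_{i,p,a},y_{j,q,b},z_l)$ *good* if either $p=q$ and $a=b$, or $p\ne q$ and $ab\in E(G_{ijl})$. For all $x\in V_1$ and $z\in V_3$, add a vertex $u_{xz}$. Its neighbours are $x$, $z$, and those $y\in V_2$ for which $(x,y,z)$ is good.

Let $\mathcal E$ consist of:

- all pairs within $V_3$;
- all pairs within $V_1$ or within $V_2$ whose first indices differ or whose second indices agree.

Put $k=|V_1|+|V_2|+|V_3|-2c-1$. Then $k=O(\tau^{1/3}n^2)$.

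Suppose that there is a solution. It leaves at most $c$ vertices of $V_1$, at most $c$ of $V_2$, and at most one of $V_3$. By the choice of $k$, it leaves exactly these numbers and deletes no $u_{xz}$. The survivors are therefore $x_{i,p,a_p}$ for $p\in[c]$, $y_{j,q,b_q}$ for $q\in[c]$, and $z_l$, for some fixed $i,j,l$.

Every surviving triple $(x,y,z)$ is good, since otherwise $x\,u_{xz}\,z\,y$ is a hole. Hence $a_p=b_p$ for all $p$, and $a_1,\dots,a_c$ form a clique of size $c$ in $G_{ijl}$.

Conversely, let $a_1,\dots,a_c$ form a clique of size $c$ in $G_{ijl}$. Keep $z_l$ and the vertices $x_{i,p,a_p}$ and $y_{j,p,a_p}$ for $p\in[c]$. Delete the other $k$ vertices of $V_1\cup V_2\cup V_3$. The deleted set meets all pairs.

If $x$ or $z$ was deleted, then the remaining neighbours of $u_{xz}$ form a clique, so $u_{xz}$ lies on no hole. Discard these vertices. All surviving triples are good, so each surviving vertex of $V_2$ is now adjacent to all other remaining vertices and lies on no hole. Discarding these as well leaves a subdivided star with centre $z_l$. The deleted set is therefore a solution.

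This proves the bound on bits. The bound on vertices follows by encoding a kernel by its adjacency matrix. ∎
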